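# Marginals of billiard SRB measures are continuous: a proof by invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernov and Korepanov proved that the SRB measure of a Sinai billiard under a small force, although usually singular, has spatial and angular marginals with positive continuous densities. We give a simpler proof that treats all these marginals at once. We decompose the measure into unstable curves and push the decomposition forward $n$ times. The measure does not change, but the jumps caused by the ends of the original curves become exponentially small. It is therefore unnecessary to know where unstable manifolds end.

## 1. The theorem

Let $D$ be the torus $\mathbb T^2$ minus finitely many open convex obstacles. The obstacles have disjoint closures and $C^3$ boundaries of nonvanishing curvature, and the horizon is finite. A particle moves in $D$ under a stationary force and reflects specularly at $\partial D$.

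We make Assumptions A–C of [CK]. Thus an integral of motion determines the speed $p(q,\theta)>0$ from the position $q$ and the direction $\theta$, and the phase space is $\Omega=D\times S^1$. With a dot denoting the derivative in path length $s$, the motion between collisions is
$$\dot q=e(\theta):=(\cos\theta,\sin\theta),\qquad \dot\theta=h(q,\theta).$$
The quantities $1/p$, $\|p\|_{C^2}$ and $\|h\|_{C^2}$ are at most $B$, and $\|h\|_{C^1}\le\delta$, where $\delta$ is small in terms of $D$ and $B$.

The collision space is $M=\partial D\times[-\pi/2,\pi/2]$. Its coordinates are the arclength $r$ and the angle $\varphi$ from the normal to the outgoing velocity, both measured counterclockwise. Grazing contacts, that is, points of $\partial M$, count as collisions. Let $T$ be the collision map and $\nu$ its SRB measure. For $X\in M$, let $Z(X,s)$, $0\le s\le\ell(X)$, be the flight to the next collision. The SRB measure $\mu$ of the flow is given by
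$$\mu(g)=\kappa\int_M\int_0^{\ell(X)}(g/p)(Z(X,s))\,ds\,d\nu(X),\tag{1}$$
where $\kappa$ is a normalizing constant.

**Theorem.** *There is $\delta_*(D,B)>0$ such that the following hold for $\delta<\delta_*$.*

1. *The marginals of $\nu$ in $r$ and in $\varphi$ have continuous densities. These are positive, except that the second vanishes at $\varphi=\pm\pi/2$.*
2. *The marginal of $\mu$ in $q$ has a positive continuous density on the closed table $D$. The mean velocity $\mathbb E_\mu[\,p\,e(\theta)\mid q\,]$ is continuous on $D$.*
3. *The marginal of $\mu$ in $\theta$ has a positive continuous density.*

*The four marginal densities remain continuous if $\nu$ or $\mu$ is multiplied by a continuous function.*

### Previous results

Bonetto, Chernov, Korepanov and Lebowitz [BCKL] found this phenomenon for a constant field with a Gaussian thermostat, and sketched a proof. The best result I know is [CK, Theorems 4.2–4.5]. It gives parts 1 and 2, and part 3 for the thermostatted constant field. I know of no later proof. The linear response formula of [CK, §5] is a separate result and is not discussed here.

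The exception at $\varphi=\pm\pi/2$ is not stated in [CK], but it is necessary: with no force, the density is $\frac12\cos\varphi$.

### What is new

I keep three ideas from [BCKL, CK]: integrating over unstable curves against a finite measure, discarding countably many curves, and deriving positivity from crossings. The simplifications are as follows.

* **The analysis of endpoints disappears.** The central step in [CK] is to show that almost no unstable manifold ends on a given level set. This requires locating the ends on the images of the grazing and homogeneity lines. Here the ends may lie anywhere, because invariance makes their effect $O(\Lambda^{-n})$ for every $n$.
* **One argument covers all the marginals.** The single estimate (3) replaces the separate discussions of focusing, flat and strongly divergent wave fronts. The four-part boundary analysis in [CK, §4.3] is not needed, nor is any property of the thermostat.
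* **No lemma of [CK] is used.** Its Lebesgue differentiation and Poincaré recurrence arguments are not needed. The crossing lemma that it quotes for positivity is derived here from standard facts.

The proof also gives more. Part 3 holds for every admissible force. Moreover, [CK] treats the spatial densities of single unstable curves as uniformly bounded, whereas at $\partial D$ they have size $1/\cos\varphi$. Pushing forward removes this difficulty too, by (4).

The idea that expansion damps the jumps of an invariant density is familiar from piecewise expanding interval maps [LY, Ba].

## 2. Standard facts

Constants $c,C>0$ may change from line to line. Until Section 4 they depend only on $D$ and $B$. An *unstable curve* is a $C^1$ curve in $M$ tangent to the unstable cones. Its slope $d\varphi/dr$ lies in $[c,C]$, so its length is bounded.

For continuity we use only the next two facts.

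**(F1) Hyperbolicity** ([C1]; see also [DZ, §7]). We have $c\le\ell\le L$ for a constant $L$. The set $T^{-1}\partial M$ is a finite union of decreasing curves, and $T$ and $\ell$ are $C^2$ away from it. The derivative $DT$ maps every nonzero vector with $dr\,d\varphi\ge0$ to an unstable vector. Unstable vectors satisfy $|DT^nv|\ge c\Lambda^n|v|$, with $\Lambda>1$.

**(F2) The SRB property** ([C2, p. 96]; see also [CM, §7.4]). There is a measurable family $\Gamma$ of disjoint open unstable curves $\gamma$, parametrized by arclength $t$, such that
$$\nu(g)=\int_\Gamma\int_0^{|\gamma|}g(\gamma(t))\,\rho_\gamma(t)\,dt\,d\lambda(\gamma).\tag{2}$$
Here $\lambda$ is a finite measure, and $\rho_\gamma$ is continuous with $0<\rho_\gamma\le1$. Each $T^{-k}\gamma$ is a curve of length at most $C\Lambda^{-k}$.

The curves $\gamma$ are the homogeneous unstable manifolds, and $\lambda$ is, up to a constant, their factor measure divided by $|\gamma|$.

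For positivity we use one more fact. The *$\varepsilon$-margin* of a family of curves is the set of points within arclength $\varepsilon$ of an end of their curve.

**(F3) Growth and equidistribution** ([C1, Proposition 5.3]; [C2, p. 96, Proposition 2.2 and (2.15)]). There is $C_1=C_1(D,B)$ with the following properties.

* (a) The $\varepsilon$-margin of $\Gamma$ has $\nu$-measure at most $C_1\varepsilon$.
* (b) Every $C^2$ unstable curve contains an arc $V$ whose normalized length measure $\sigma$ satisfies $T^n_*\sigma\to\nu$ weakly. For large $n$, the $\varepsilon$-margin of the unstable curves making up $T^nV$ has $T^n_*\sigma$-measure at most $C_1\varepsilon$.
* (c) As $\delta\to0$ with $D$ and $B$ fixed, $\nu$ tends weakly to the billiard measure $\nu_0=\mathrm{const}\cdot\cos\varphi\,dr\,d\varphi$.

## 3. One flight

Fix a continuous weight $f\ge0$. We study the image of $f\nu$ or $f\mu$ under one of four maps:
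$$P=r\ \text{ or }\ P=\varphi\quad\text{on }M;\qquad P=q\ \text{ or }\ P=(\theta,z),\ \ z=q\cdot e(\theta),\quad\text{on }\Omega.$$
The auxiliary coordinate $z$ lets us treat direction in the same way as position. For this last map, a partition of unity lets us assume that $f$ is compactly supported over a small open disc $U\subset\mathbb T^2$. We then define $P$ only over $U$, reading $q$ as a bounded planar coordinate.

When $P$ is defined on $M$, a *hit* of a value $y$ is a point $X$ with $P(X)=y$. When $P$ is defined on $\Omega$, it is a pair $(X,s)$ with $0\le s\le\ell(X)$ and $P(Z(X,s))=y$. For $P=\varphi$ we consider only $|y|<\pi/2$.

Given a curve $X(t)$ in $M$, let $J$ be the absolute Jacobian of $t\mapsto P(X(t))$ or of $(t,s)\mapsto P(Z(X(t),s))$. Primes denote $\partial_t$.

**Lemma 1.**

*(i) Suppose $r',\varphi'\ge0$ and $v=|X'|>0$. Then $J\ge cv$ for $P=(\theta,z)$, and $J\ge r'\cos\varphi+csv$ for $P=q$.*

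*(ii) For all four maps, each value has at most $C$ hits on any unstable curve or component of $\partial M$.*

*Proof.* Lift to the plane and extend $h$ inside the obstacles with $\|h\|_{C^1}\le C\delta$. Continue the flights from $X(t)$, ignoring obstacles, for $|s|\le L'$. Here $L'$ is a large constant, fixed before $\delta$.

Parametrize the boundary of the starting obstacle as $b(\psi)$, where $e(\psi)$ is its outward normal, and let $R(\psi)$ be its radius of curvature. At $s=0$ we have $\theta=\psi+\varphi$ and $r'=R\psi'$.

(i) Write $e=e(\theta)$ and $e^\perp=e(\theta+\pi/2)$. The variational equations are
$$\dot q'=\theta'e^\perp,\qquad \dot\theta'=h_q\cdot q'+h_\theta\theta'.$$
By Gronwall's inequality, $|q'|+|\theta'|\le Cv$. Hence $\theta'=r'/R+\varphi'+O(\delta v)$. For small $\delta$, the transverse displacement $j=q'\cdot e^\perp$ therefore satisfies
$$j|_{s=0}=r'\cos\varphi,\qquad \partial_s j=\theta'-h\,q'\cdot e\ \ge\ cv.\tag{3}$$
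The Jacobian of $q$ is $-j$. The Jacobian of $(\theta,z)$ is
$$\theta'(1+h\,q\cdot e^\perp)-h\,(q'\cdot e+\theta'\,q\cdot e^\perp)=\partial_sj.$$
This proves (i), also for the continued flights.

(ii) For $r$ and $\varphi$ this follows from monotonicity and bounded length. In the other two cases, lift each flight so that its hit lies over a fixed lift of $y$ or of $U$. Only boundedly many starting obstacles are then possible, so fix one. On the continued flights, a continuous real lift of $\theta$ ranges over an interval of bounded length.

Suppose that $P=(u,k)$ in some coordinates, where $\dot k>0$, and that every continued flight reaches the prescribed level of $k$. On that level, $u$ is a function of $t$ with nonzero derivative, by (i). So it is strictly monotone. If $u$ is an angle whose lift has bounded range, there are at most $C$ hits.

For $P=(\theta,z)$ this applies directly, since $\dot z=1+h\,q\cdot e^\perp\ge\frac12$ and $L'$ is large.

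For $P=q$, write $q=b(\psi)+d\,e(\psi)$ and take $(u,k)=(\psi,d)$. The angle $\alpha=\theta-\psi$ starts at $\varphi$ and obeys
$$\dot d=\cos\alpha,\qquad \dot\alpha=h-\frac{\sin\alpha}{R+d}.$$
At $\alpha=\pm\pi/2$ the sign of $\dot\alpha$ is opposite to that of $\alpha$. So $|\alpha|<\pi/2$ for $0<s\le L'$. Thus $\dot d>0$, and $\psi$ has bounded range. The continued flights are nearly straight, so they reach every level $d\in(0,L]$. Finally, hits with $d=0$ have $s=0$, and there $\psi$ is strictly monotone in $t$. ∎

Now apply the lemma to $T^n\gamma(t)=(r_n,\varphi_n)$, where $\gamma\in\Gamma$ and $n\ge1$, wherever this curve is smooth. Differentiate the collision point $q(t,\ell(t))$ of the *preceding* flight in $t$, and take its component along $e^\perp$. This shows that $|r_n'|\cos\varphi_n$ equals $|j|$ at the end of that flight. By (3) and (F1), it is at least $c\Lambda^n$. Hence, for all four maps,
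$$J\ \ge\ c\,|r_n'|\cos\varphi_n\ \ge\ c\Lambda^n\qquad\text{along }T^n\gamma.\tag{4}$$
For $P=\varphi$ we get the stronger bound $J\ge c|r_n'|\ge c\Lambda^n/\cos\varphi_n$.

## 4. Continuity

Constants may now also depend on $f$ and $\lambda(\Gamma)$, but not on $n$, $\gamma$ or $y$.

**Step 1. One density, many formulas.** Fix $n\ge1$. Remove from $\gamma$ the points that graze at one of their next $n$ collisions. By (F1), what remains is a union of at most $N_n$ open *arcs*, with $N_n$ independent of $\gamma$. Each arc is mapped by $T^n$ onto an unstable curve.

Since $\nu$ is invariant, we may replace $\gamma(t)$ by $T^n\gamma(t)$ in (2). By (1) and a change of variables, the image of $f\nu$ or $f\mu$ under $P$ has the density
$$m_n(y)=\int_\Gamma m_{n,\gamma}(y)\,d\lambda(\gamma),\qquad m_{n,\gamma}(y)=\sum\frac{\rho_\gamma(t)\,w}{J}.\tag{5}$$
The sum runs over the hits of $y$ on the images of the arcs. The weight $w$ is the value at the hit of $f$ (on $M$) or of $\kappa f/p$ (on $\Omega$). By Lemma 1(ii) and (4),
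$$\text{each arc contributes at most }C\Lambda^{-n}\text{ to }m_{n,\gamma}.\tag{6}$$

**Step 2. Discarding a null set.** Fix $y$. Call a trajectory *bad* if it hits $y$ at or after a grazing collision. For $P=(\theta,z)$, also call it bad if it hits $y$ at a point of $\partial D$.

There are only countably many bad trajectories. Indeed, by (F1), the set $\bigcup_{k\ge0}T^k\partial M$ consists of $\partial M$ and countably many unstable curves and points, so Lemma 1(ii) handles the first kind. For the second kind, $y$ fixes the direction and confines $q$ to a line segment, which meets $\partial D$ in finitely many points.

Next, (2) gives $\nu(A)\le C\operatorname{diam}A$ for every Borel set $A$. Hence
$$\nu(\gamma)=\nu(T^{-k}\gamma)\le C\Lambda^{-k}\quad\text{for all }k,$$
and so $\lambda(\{\gamma\})=0$. The curves are disjoint, and each trajectory has countably many collisions. Therefore $\lambda$-almost every $\gamma$ contains no point of a bad trajectory. Call such curves *good*. Nothing is required of their endpoints.

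**Step 3. Only the two end arcs can cause a jump.** Let $\gamma$ be good and let $y_k\to y$. We claim that
$$m_{n,\gamma}(y)\le\liminf_k m_{n,\gamma}(y_k)\le\limsup_k m_{n,\gamma}(y_k)\le m_{n,\gamma}(y)+C\Lambda^{-n}.\tag{7}$$

By the inverse function theorem, each hit of $y$ in (5) continues to a unique nearby hit of $y_k$, and the corresponding terms converge. This includes the case $P=q$, $y\in\partial D$. There the collision is not grazing, so the side $s\ge0$, or $s\le\ell$, is mapped onto a neighbourhood of $y$ in $D$. This proves the first inequality.

For the last inequality, by (6), it suffices to show the following: for large $k$, every other hit of $y_k$ with $w\ne0$ comes from the first or the last arc of $\gamma$.

Suppose not. Along a subsequence, the parameters $t_k$ of such hits converge to an *interior* parameter $t$ of $\gamma$. Passing to a further subsequence, the $n$ collisions and the hits converge too. The equations of motion and the reflection law pass to the limit. So the limit is a piece of the trajectory of $\gamma(t)$ that ends in a hit of $y$, possibly with grazing contacts on the way or at the end.

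Since $\gamma$ is good, there are no such contacts. Thus $t$ lies in an arc, and the limiting hit is one of those in (5). By local uniqueness, our hits are eventually its continuations. This contradiction proves (7).

**Step 4. Letting $n\to\infty$.** For fixed $n$, the functions $m_{n,\gamma}$ are bounded by $CN_n$, and $\lambda$ is finite. Integrating (7) with Fatou's lemma, in both directions, gives
$$m_n(y)\le\liminf_{y'\to y}m_n(y')\le\limsup_{y'\to y}m_n(y')\le m_n(y)+C\Lambda^{-n}.$$
All the $m_n$ are densities of the same measure. So they coincide on a set of full Lebesgue measure, which is dense. The oscillation of their common value at any $y$ is at most $C\Lambda^{-n}$ for every $n$, and hence is zero. The common value therefore extends to a continuous density $m$, and
$$m_n\le m\le m_n+C\Lambda^{-n}\quad\text{everywhere}.\tag{8}$$

For $P=\varphi$, the bound after (4) gives $m(\varphi)\le CN_1\cos\varphi$. So $m$ extends continuously by zero to $\pm\pi/2$.

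For $P=(\theta,z)$, the density $m$ is continuous and compactly supported. So the $\theta$-marginal $\int m(\theta,z)\,dz$ is continuous.

Signed weights follow by linearity. The mean velocity is the spatial density with weight $p\,e(\theta)$ divided by the spatial density with weight $1$. Its continuity thus follows from positivity, which is all that remains to prove.

## 5. Positivity

At this point [CK] quotes [C2, Lemma 3.3]. We derive what is needed from (F3).

**Lemma 2.** *Let $W$ be a $C^2$ arc in the interior of $M$ along which $dr\,d\varphi\le0$. Then, for some $n\ge1$, the curves $\gamma$ with $T^n\gamma\cap W\neq\emptyset$ have positive $\lambda$-measure.*

*Proof.* The time-reversed system satisfies the same assumptions. Its collision map is conjugate to $T^{-1}$ by $\varphi\mapsto-\varphi$, which preserves $\nu_0$. So (F1) and (F3) hold for $T^{-1}$, with stable curves (slopes in $[-C,-c]$) and a limit measure $\nu^-$. In particular, $T^{-1}W$ contains a stable arc $V$ with a measure $\sigma$ as in (F3b).

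Put $\varepsilon=1/(4C_1)$. The slope bounds give $\eta=\eta(D,B)>0$ with this property: if an unstable and a stable curve contain points less than $\eta$ apart, both outside the $\varepsilon$-margins, then the curves intersect. By (F3c) and the Arzelà–Ascoli theorem, we may choose $\delta_*$ so that $|\nu(g)-\nu^-(g)|<\frac14$ for all $\eta^{-1}$-Lipschitz functions $g:M\to[0,1]$.

Suppose that almost every $\gamma$ misses all the sets $T^{-n}W$, $n\ge1$. Let $A$ be the union of these curves with their $\varepsilon$-margins removed, and let
$$g=\max\{0,\ 1-\operatorname{dist}(\cdot,A)/\eta\}.$$
By (F3a), $\nu(g)\ge\frac34$, so $\nu^-(g)>\frac12$. By (F3b), for large $n$, more than half of the mass of $T^{-n}_*\sigma$ lies within $\eta$ of $A$, while at most a quarter lies in the $\varepsilon$-margin of $T^{-n}V$. So $T^{-n}V\subset T^{-n-1}W$ meets one of the chosen curves, a contradiction. ∎

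Take $f=1$ and fix $y$. For part 3, instead fix a direction $a$ and an interior point $q_0\in D$. Take for $f$ a member of the partition of unity that is positive at $q_0$, and put $y=(a,\,q_0\cdot e(a))$. In every case it suffices to show that $m(y)>0$.

We first find an arc $W$ as in Lemma 2, each point of which gives a hit of $y$ with $w>0$. For $P=r$, for $P=\varphi$, and for $P=q$ with $y\in\partial D$, take a vertical or horizontal segment.

In the remaining cases, $P^{-1}(y)\cap\{f>0\}$ contains a smooth arc in the interior of $\Omega$. It is transverse to the flow, since $\dot q\ne0$ and $\dot z\ne0$. Choose a point of this arc that is not on a bad trajectory, and follow a small subarc around it backwards to $M$. This gives a $C^2$ arc $W$. The Jacobian $J$ for $W$ vanishes at these hits, because $P$ is constant along them. Since $s>0$ there, Lemma 1(i) forces $dr\,d\varphi<0$ on $W$.

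By Lemma 2, for some $n\ge1$ the good curves $\gamma$ with $T^n\gamma\cap W\ne\emptyset$ have positive measure. Each of them has a positive term in (5). By (8), $m(y)\ge m_n(y)>0$. This completes the proof of the theorem. ∎
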